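\documentclass[aps,a4paper,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\XM}{X_M}
\newcommand{\PM}{P_M}
\newcommand{\out}{\mathrm{out}}
\newcommand{\nbar}{\bar{n}}
\newcommand{\neff}{n_{\mathrm{eff}}}
\newcommand{\nmin}{n_{\min}}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\etal}{\emph{et al}.}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{Optimal cooling-by-measurement via interfering optomechanical pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A measurement can cool a mechanical oscillator by revealing where it is in phase space. In pulsed optomechanics this has been done with two short optical pulses that are detected one after the other. Here we show theoretically that it is better to delay the first pulse and interfere it with the second. Without loss or thermal noise, two pulses of strength $\chi^2=2$ and a final displacement leave an arbitrarily hot oscillator exactly in its ground state. By contrast, pulse-by-pulse homodyne detection of total strength $S$ leaves at least $1/(e^S-1)$ phonons. We then optimize over all predetermined sequences of coherent pulses and all quantum measurements of the reflected light. We obtain the exact minimum occupation whenever any one of optical loss, thermal noise and a limit on the photon number is absent. When all three are present, two interfering pulses come within a factor of two of the minimum. Efficient detection thus allows cooling below one phonon even if many thermal phonons enter during a mechanical period.
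\end{abstract}

\maketitle

A light pulse much shorter than the period of a mechanical oscillator records its position and disturbs only its momentum~\cite{Braginsky1978}. Two such pulses, a quarter of a period apart, record both quadratures and so purify a thermal state~\cite{Vanner2011}. Vanner, Hofer, Cole and Aspelmeyer demonstrated this `cooling-by-measurement', taking a mode from 1100~K to 16~K~\cite{Vanner2013}, and Muhonen \etal\ later went from 3.2~K to 380~mK~\cite{Muhonen2019}. Continuous measurement with feedback has reached occupations below one~\cite{Rossi2018,Magrini2021,Tebbenjohanns2021}. Theory has treated optimal filtering and control~\cite{Doherty1999,Wiseman2005}, the choice of homodyne angle~\cite{Habibi2016,Isaksen2023}, stroboscopic and fast continuous probing~\cite{Brunelli2020,Meng2020}, and time-dependent choices of the measured mechanical quadrature~\cite{Sabbagh2026}. In these works the emerging light is detected as it arrives. A different approach returns the same pulse to the oscillator several times to exchange their states~\cite{Bennett2016,Khosla2017}. To our knowledge, it has remained open how far measurement can cool when the pulse sequence and the detector are both free.

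Here we address this question for coherent pulses that each meet the oscillator once. We first modify the protocol of Ref.~\cite{Vanner2013} by combining the two reflected pulses on a beam-splitter. In the ideal case this realizes the joint measurement of Arthurs and Kelly, which is known to leave a system in a pure state whatever its initial state~\cite{Arthurs1965,Appleby1998}. It is also known that their simultaneous coupling differs from a sequential one by an interaction between the two probes~\cite{Busch2007}; our interferometer takes the place of that interaction. We then prove that the protocol outperforms pulse-by-pulse homodyne detection, and that without optical loss no other sequence or detector improves on it, at any photon number or bath temperature. We also solve the lossy problem exactly for unlimited light and for negligible thermal noise. The proofs build on Holevo's treatment of non-commuting estimates~\cite{Holevo1982} and on Kalman's duality between filtering and control~\cite{Kalman1960}. The work is analytical, and the numbers we give for our protocols are evaluations of our formulas.

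\section*{Interferometric protocol}

We measure time in radians of mechanical evolution and take $[\XM,\PM]=i$. Between pulses,
\begin{equation}
\dot X_M=\PM,\qquad \dot P_M=-\XM+\sqrt{D}\,\xi(t),
\label{eq:free}
\end{equation}
where $\xi$ is unit Gaussian white noise and $D=2\nbar/Q$ ($\nbar$, bath occupation; $Q$, mechanical quality factor). This is the usual limit $\nbar,Q\gg1$, in which heating is kept and damping is dropped. A pulse of strength $\chi_j$ at time $t_j$ acts as~\cite{Vanner2011,Vanner2013}
\begin{equation}
P_{L,j}\to P_{L,j}+\chi_j\XM,\qquad \PM\to\PM+\chi_jX_{L,j},
\end{equation}
where $X_{L,j}$ and $P_{L,j}$ are the optical amplitude and phase quadratures and the known mean momentum kick is omitted. The total strength $\sum_j\chi_j^2$ is proportional to the number of photons used. A fraction $\eta$ of the light reaches the detector. Its quadratures are $x_j$ and $p_j^{\out}$, with
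\begin{align}
p_j^{\out}&=p_j+\sqrt{\eta}\,\chi_j\XM(t_j),\notag\\
X_{L,j}&=\sqrt{\eta}\,x_j+\sqrt{1-\eta}\,w_j .
\label{eq:io}
\end{align}
Here $(x_j,p_j)$ describe a vacuum mode, and $w_j$ is a quadrature of an independent vacuum mode that is lost. Each has variance $1/2$.

After the measurement the oscillator is displaced by minus the estimated position and momentum. No outcome is discarded. Our figure of merit is the resulting mean occupation $n$, given by $2n+1=\mean{\XM^2+\PM^2}$. References~\cite{Vanner2011,Vanner2013} use instead the effective occupation $\neff=\sqrt{\det V}-1/2$, where $V$ is the conditional covariance matrix. This ignores energy stored in squeezing, so $\neff\le n$.

Consider two pulses of equal strength $\chi$, pulse 1 at time $-\theta$ and pulse 2 at time $0$, with $0<\theta\le\pi/2$. Just after the second pulse,
\begin{equation}
\PM=\frac{\XM(0)\cos\theta-\XM(-\theta)}{\sin\theta}+\sqrt{\eta}\,\chi x_2+N .
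\label{eq:P}
\end{equation}
The noise $N$ collects the lost part of the back-action and the thermal force. Its variance is $(1-\eta)\chi^2/2+Db(\theta)$, where
\begin{equation}
b(\theta)=\int_0^\theta\!\dd\sigma\,\frac{\sin^2\sigma}{\sin^2\theta}
=\frac{\theta-\sin\theta\cos\theta}{2\sin^2\theta}.
\end{equation}
This function increases from $0$ to $\pi/4$ and obeys $b(\theta)\ge\theta/3$, with $b\simeq\theta/3$ for small $\theta$.

We now delay pulse 1 until pulse 2 has been reflected, and measure
\begin{align}
Y_1&=p_1^{\out}-g\,(x_2+x_1\cos\theta),\notag\\
Y_2&=p_2^{\out}-g\,(x_1-x_2\cos\theta),
\label{eq:Y}
\end{align}
with $g=\tfrac12\eta\chi^2\sin\theta$. These two observables commute. The matrix multiplying $(x_1,x_2)$ is symmetric and traceless, so a rotation of the two modes diagonalizes it. The measurement therefore needs one beam-splitter and two homodyne detectors, set at angles $\pm\arctan(g\sqrt{1+\cos^2\theta})$ from the phase quadrature. For $\theta=\pi/2$ the beam-splitter is 50/50.

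We estimate the position by $Y_2/(\sqrt\eta\chi)$ and the momentum by $(Y_2\cos\theta-Y_1)/(\sqrt\eta\chi\sin\theta)$. By Eqs.~(\ref{eq:io}) and (\ref{eq:P}), the displacement leaves
\begin{align}
\XM^{\out}&=\frac{g x_1-p_2-g x_2\cos\theta}{\sqrt\eta\,\chi},\notag\\
\PM^{\out}&=\frac{p_1-p_2\cos\theta+g x_2\sin^2\theta}{\sqrt\eta\,\chi\sin\theta}+N .
\label{eq:resid}
\end{align}
The initial mechanical operators have dropped out. Adding the two variances gives, for any initial state,
\begin{equation}
2n+1=\frac12\Big(s+\frac1s\Big)+\frac{1-\eta}{2}\chi^2+Db(\theta),
\label{eq:pair}
\end{equation}
where $s=2/(\eta\chi^2\sin^2\theta)$.

For $\eta=1$, $D=0$, $\theta=\pi/2$ and $\chi^2=2$, the final quadratures are $(x_1-p_2)/\sqrt2$ and $(p_1+x_2)/\sqrt2$. They belong to a vacuum mode, so the oscillator is exactly in its ground state. Separate detection of the same two pulses gives $\neff=(\sqrt{1+\chi^{-4}}-1)/2\simeq0.06$~\cite{Vanner2011} and $n=1/4$. The gain comes from measuring part of the back-action $x_2$ together with the phase of pulse 1. Commutativity then forces some of $x_1$ into the position estimate, and Eq.~(\ref{eq:Y}) balances the two effects.

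\section*{Limits to mechanical state preparation via measurement}

We compare this protocol with the following class. There may be any finite number of pulses, with times and strengths fixed in advance and $\sum_j\chi_j^2\le S$. The collected light may be stored and subjected to any quantum measurement, which may be joint, adaptive or non-Gaussian. The oscillator is then displaced according to the outcome. Feedback forces during the sequence are included: by linearity they shift the later pulses and the final state by known amounts, and these shifts can be made in the detector and in the final displacement. Our bounds do not depend on the number of pulses, so they extend to continuous probe waveforms obtained as limits of pulse trains.

Let $\nmin(S,\eta,D)$ be the infimum of the occupations that such protocols guarantee for initial thermal states of every occupation $\nbar_0$. Knowing $\nbar_0$ helps very little. If $\nbar_0\ge\max(1/\eta,\pi D/2)$, a protocol designed for that one state cannot go below $\nmin(S+2/(\eta\nbar_0),\eta,D)$. This and the following statements are proved in the Methods and the Supplementary Information.

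\emph{Pulse-by-pulse detection.} Suppose first that each pulse is sent to a homodyne or heterodyne detector on its own. For any times, strengths and angles, even adaptively chosen ones,
\begin{equation}
n\ \ge\ \neff\ \ge\ \frac{1}{(1+1/\nbar_0)\,e^{S}-1}.
\label{eq:separate}
\end{equation}
For $\eta=1$, $D=0$ and $\nbar_0\to\infty$, a long train of weak pulses approaches the resulting value $1/(e^S-1)$, as weak continuous monitoring does~\cite{DohertyTan1999}. If only phase quadratures are detected, as in Refs.~\cite{Vanner2013,Muhonen2019}, then for $\nbar_0\to\infty$ and any amount of light we also have
\begin{equation}
2n+1\ \ge\ \min_{\theta}\Big[Db(\theta)+\frac{1}{\sqrt\eta\,\sin\theta}\Big].
\label{eq:phase}
\end{equation}
Here and below $\theta$ ranges over $(0,\pi/2]$. Since $b\ge\theta/3$, phase detection cannot reach $n<1$ unless $\nbar/Q<27/8$. The original quarter-period pair is bounded by the value at $\theta=\pi/2$, and needs $\nbar/Q<4/\pi$.

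\emph{No optical loss.} Define the non-decreasing function
\begin{equation}
G(s)=\begin{cases}(s+1/s)/2,& s\ge1,\\ 1,& s\le1.\end{cases}
\end{equation}
For $\eta=1$ and all $S$ and $D$,
\begin{equation}
2\nmin+1=\min_{\theta}\Big[Db(\theta)+G\Big(\frac{4}{S\sin^2\theta}\Big)\Big].
\label{eq:A}
\end{equation}
Two equal interfering pulses attain this value, by Eq.~(\ref{eq:pair}) with $\chi^2=\min(S/2,2/\sin^2\theta)$. For $D=0$,
\begin{equation}
\nmin=\frac{(4-S)^2}{16\,S}\qquad(S\le4),
\label{eq:four}
\end{equation}
and $\nmin=0$ for $S\ge4$. A total strength of four is thus necessary and sufficient for reaching the ground state.

Equation~(\ref{eq:four}) lies strictly below $1/(e^S-1)$ for every $S\le4$. With $x=S/2$ this is the statement $(\coth x-1/x)/x>1/4$. The left side equals $\sum_{k\ge1}2/(x^2+k^2\pi^2)$, so it decreases with $x$, and at $x=2$ it still exceeds $0.26$.

Thermal noise is countered by moving the pulses closer together and making them stronger. For small $\theta$ the bracket in Eq.~(\ref{eq:A}) becomes $2D/(3\sqrt{Ss})+G(s)$, where $s=4/(S\theta^2)$. Hence $\nmin\simeq D/(3\sqrt S)$ for $S\gg\max(1,D^2)$, which tends to zero at any bath temperature. For $S\gg1$, an occupation below one is possible precisely when
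\begin{equation}
\frac{\nbar}{Q}\lesssim\frac34\sqrt S\,\max_s\sqrt s\,[3-G(s)]\simeq1.86\sqrt S .
\end{equation}
The maximum is at $s=1+2/\sqrt3$.

\emph{No limit on the photon number.} For $S\to\infty$ and all $\eta$ and $D$,
\begin{equation}
2\nmin+1=\inf_{\theta}\bigg[Db(\theta)+\sqrt{1+\frac{1-\eta}{\eta\sin^2\theta}}\,\bigg].
\label{eq:B}
\end{equation}
Two pulses again suffice, and in this limit they need not interfere. Let $s$ denote the square root in Eq.~(\ref{eq:B}). The first pulse is made very strong and read in the phase quadrature. The second has $\chi_2^2=1/(\eta s\sin^2\theta)$ and is read in the quadrature $p_2^{\out}+x_2\cot\theta/s$. This is a pulsed form of variational read-out~\cite{Vyatchanin1995,Miao2010,Habibi2016}. For $D=0$, Eq.~(\ref{eq:B}) gives the familiar floor $(\eta^{-1/2}-1)/2$ of feedback cooling. As $\eta\to1$, the condition for $\nmin<1$ becomes
\begin{equation}
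\frac{\nbar}{Q}\lesssim\frac{3\max_s(3-s)\sqrt{s^2-1}}{2\sqrt{1-\eta}}\simeq\frac{2.7}{\sqrt{1-\eta}},
\end{equation}
with the maximum at $s=(3+\sqrt{17})/4$.

\emph{No thermal noise.} For $D=0$, $\eta<1$ and all $S$,
\begin{multline}
2\nmin+1=\max_{0<\mu\le1}\bigg[\sqrt{1-\mu^2}\\
+\mu\sqrt{\frac{1-\eta}{\eta}}\,\coth\frac{S\sqrt{\eta(1-\eta)}}{2\mu}\bigg].
\label{eq:C}
\end{multline}
This value is approached by many equal weak pulses, a quarter of a period apart, that are measured jointly with linear optics and two homodyne detectors.

\emph{All three limitations.} For arbitrary $S$, $\eta$ and $D$, let $n_{\mathrm{pair}}$ be the lowest occupation given by Eq.~(\ref{eq:pair}) with $2\chi^2\le S$. Then
\begin{equation}
\nmin\ \le\ n_{\mathrm{pair}}\ \le\ 2\,\nmin .
\label{eq:two}
\end{equation}

As an example, take $\eta=0.9$ and $\nbar/Q=5$, so that about thirty phonons enter per period. With unlimited light, the quarter-period protocol of Ref.~\cite{Vanner2013} reaches $n\simeq4.0$, and no waveform with phase detection goes below $n\simeq1.46$. Two equal interfering pulses with $\chi^2=12$ and $\theta=0.33$ give $n\simeq0.94$. The limit (\ref{eq:B}) is $n\simeq0.75$, at $\theta\simeq0.27$.

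\section*{Discussion}

Our results show that the two-pulse structure of Ref.~\cite{Vanner2013} can be kept. What should change are the separation of the pulses and the way they are detected. The additional hardware is an optical switch, a delay line, a beam-splitter and a second homodyne detector. For a 3~MHz resonator like that of Ref.~\cite{Muhonen2019}, the delay is at most 83~ns, or about 17~m of fiber. The strength $\chi=\sqrt2$ is just below the value $1.5$ projected for a microcavity in Ref.~\cite{Vanner2011}. Loss in the delay line can be offset completely by strengthening the first pulse so that its product $\eta\chi^2$ is unchanged, because the lost part of its back-action does not appear in Eq.~(\ref{eq:resid}).

The benefit of interference comes from back-action, so it requires strong pulses and good efficiency. It is negligible at the strength $\chi\simeq2\times10^{-4}$ of the original experiment. Our bounds concern the energy of a single mode at a chosen time, with linearized coupling and white thermal noise. They do not cover squeezed probes, modulation of the spring constant, or recirculated light. For instance, the ideal three-pass swap of Ref.~\cite{Bennett2016} needs a total strength of only three, although it reaches $n<1$ only for $\nbar/Q<4/(3\pi)$; Ref.~\cite{Khosla2017} extends recirculation to faster decoherence. Apart from Eq.~(\ref{eq:separate}), our bounds also assume that pulse times and strengths do not depend on earlier outcomes. Finally, when all three limitations are present we have determined $\nmin$ only to within the factor of two in Eq.~(\ref{eq:two}).

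\section*{Methods}

To treat all pulse sequences at once, we follow the final mechanical operators backwards in time. Let the displacement occur at $t=0$, and write $\tau=-t$, with a prime for $\dd/\dd\tau$. The pulses lie at $0\le\tau_j<T$, and the initial state is given at $\tau=T$. For complex numbers $a_j$, define a continuous \emph{path} $u(\tau)$ by
\begin{equation}
u''+u=\sum_ja_j\delta(\tau-\tau_j),\quad u(0)=1,\quad u'(0^-)=i .
\end{equation}
We call the path \emph{closed} if $u(T)=u'(T)=0$, and then extend it by zero. With $u_j=u(\tau_j)$ and $f_j=a_j/(\sqrt\eta\chi_j)$, we set
\begin{equation}
B=\int_0^T\!\dd\tau\,|u|^2,\quad
\ell=\sum_j\chi_j^2|u_j|^2,\quad s=\sum_j|f_j|^2 .
\end{equation}

The equations of motion give $(u\PM+u'\XM)'=(u''+u)\XM-uF$, where $F$ is the sum of the thermal and back-action forces. We integrate this and eliminate $\XM(t_j)$ using Eq.~(\ref{eq:io}). For the final operator $Z=\PM+i\XM$ and any complex numbers $h_j$, the result is
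\begin{equation}
Z-A=L+\sum_j(f_jp_j+h_jx_j)+N ,
\label{eq:error}
\end{equation}
where
\begin{align}
A&=\sum_j\big[(\sqrt\eta\chi_ju_j-h_j)x_j-f_jp_j^{\out}\big],\notag\\
L&=u(T)\PM(-T)+u'(T)\XM(-T),\notag\\
N&=\sqrt{1-\eta}\sum_j\chi_ju_jw_j+\sqrt D\int_0^T\!\dd\tau\,u\,\xi .
\label{eq:ALN}
\end{align}
Every linear combination $A$ of the detected quadratures arises from one choice of the $a_j$ and $h_j$. The three terms on the right of Eq.~(\ref{eq:error}) are independent, and $\mean{N^\dagger N}=\mean{NN^\dagger}=DB+(1-\eta)\ell/2$.

For a given pulse sequence, the best detector yields
\begin{equation}
2n+1=\min_{u\ \mathrm{closed}}\Big[DB+\frac{1-\eta}{2}\,\ell+G(s)\Big].
\label{eq:master}
\end{equation}
To attain this value, take a closed path, so that $L=0$, and put $h_j=i\lambda f_j$ with $\lambda$ real. Write $R=Z-A$. Equation~(\ref{eq:error}) gives $[R^\dagger,R]=2\lambda s$. Since $[Z^\dagger,Z]=2$ and $Z$ commutes with the outgoing light, $[A^\dagger,A]=2(\lambda s-1)$.

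If $s\ge1$ we choose $\lambda=1/s$. The Hermitian and anti-Hermitian parts of $A$ then commute. After orthonormalization they are quadratures of at most two orthogonal modes, so linear optics and two homodyne detectors measure $A$. The sum in Eq.~(\ref{eq:error}) contributes $(1+\lambda^2)s/2=G(s)$ to $2n+1$. If $s<1$ we choose $\lambda=1$ and subtract $\sqrt{1-s}\,(p_0+ix_0)$ from $A$, where $(x_0,p_0)$ is an extra vacuum mode. The commutator again vanishes, and the contribution is $s+(1-s)=G(s)$. The Supplementary Information shows that no measurement does better.

For two pulses at $\tau=0$ and $\tau=\theta$, the only closed path is
\begin{equation}
u_\theta(\tau)=\frac{\sin(\theta-\tau)}{\sin\theta}\quad(0\le\tau\le\theta),
\end{equation}
with $a_2=-e^{i\theta}/\sin\theta$ at $\tau=0$, $a_1=1/\sin\theta$ at $\tau=\theta$, and $B=b(\theta)$. The central step is that this path is extremal in two ways at once. Given any closed path, define $\theta$ by $b(\theta)=\min(B,\pi/4)$. We prove in the Supplementary Information that
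\begin{equation}
\sum_j|a_j|\ge\frac{2}{\sin\theta},\qquad
\sum_j|u_j||a_j|\ge\frac{1}{\sin\theta}.
\label{eq:ineq}
\end{equation}
The Cauchy--Schwarz inequality turns these into
\begin{equation}
\eta\,s\,S\ge\frac{4}{\sin^2\theta},\qquad
\eta\,s\,\ell\ge\frac{1}{\sin^2\theta}.
\label{eq:CS}
\end{equation}

For $\eta=1$, inserting $B\ge b(\theta)$ and the first of Eqs.~(\ref{eq:CS}) into Eq.~(\ref{eq:master}) gives the lower bound in Eq.~(\ref{eq:A}). For any $\eta$, the second gives
\begin{equation}
2n+1\ge Db(\theta)+\frac{1-\eta}{2\eta s\sin^2\theta}+G(s).
\label{eq:Bproof}
\end{equation}
The minimum over $s$ is the bracket in Eq.~(\ref{eq:B}), and it occurs when $s$ equals the square root there. To approach it, take $u_\theta$ with $\chi_2^2=1/(\eta s\sin^2\theta)$, $h_1=0$ and $h_2=if_2/s$. Then $|f_2|^2=s$ and
\begin{equation}
A=-f_1p_1^{\out}-f_2\,(p_2^{\out}+x_2\cot\theta/s).
\end{equation}
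The resulting $2n+1$ exceeds the right side of Eq.~(\ref{eq:Bproof}) by $|f_1|^2/2$, which vanishes as $\chi_1\to\infty$. This proves Eq.~(\ref{eq:B}).

For Eq.~(\ref{eq:two}), start from any sequence and closed path. Replace them by two equal pulses at separation $\theta$, with $\chi^2=2/(\eta\max(s,1)\sin^2\theta)$. By Eqs.~(\ref{eq:CS}), $2\chi^2\le S$ and $\chi^2\le2\ell$. Now compare Eqs.~(\ref{eq:pair}) and (\ref{eq:master}). Of the three non-negative contributions to $2n$, the thermal term does not grow, $G-1$ is unchanged, and the loss term at most doubles.

If only phase quadratures are detected, the record and each mechanical quadrature are jointly Gaussian, so the best estimate is linear. It contains no $x_j$, which means $h_j=\sqrt\eta\chi_ju_j$. As $\nbar_0\to\infty$ the term $L$ forces the path to close, as detailed below Eq.~(\ref{eq:penalty}). Hence $2n+1=DB+(\ell+s)/2\ge DB+\sqrt{\ell s}$, and Eqs.~(\ref{eq:CS}) give Eq.~(\ref{eq:phase}).

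\appendix
\section*{Supplementary Information}

\subsection*{Arbitrary measurements of the light}

Here we prove the lower bound in Eq.~(\ref{eq:master}), following the method of Ref.~\cite{Holevo1982}. Let the initial state be thermal with occupation $\nbar_0$, so that the oscillator, the light and the force noise are jointly Gaussian with zero mean. Any measurement can be realized as a projective one on the collected light and an independent ancilla. The estimate of $Z$ is then a normal operator $z$ that commutes with $Z$ and $Z^\dagger$. We may assume $\mean{z^\dagger z}<\infty$, since otherwise $n$ is infinite.

For $0\le\lambda<1$ define the positive semidefinite form
\begin{equation}
(R,O)_\lambda=\tfrac{1+\lambda}{2}\mean{OR^\dagger}+\tfrac{1-\lambda}{2}\mean{R^\dagger O},
\end{equation}
with seminorm $\|\cdot\|_\lambda$. Because $[(Z-z)^\dagger,Z-z]=2$,
\begin{equation}
2n+1=\lambda+\|Z-z\|_\lambda^2 .
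\end{equation}
Let $A$ minimize $\|Z-A\|_\lambda$ among the linear combinations of detected quadratures, and put $R=Z-A$. Then $(R,q)_\lambda=0$ for every real combination $q$ of these quadratures. In a zero-mean Gaussian state,
\begin{align}
\mean{R^\dagger e^{iq}}&=i\mean{R^\dagger q}\mean{e^{iq}},\notag\\
\mean{e^{iq}R^\dagger}&=i\mean{qR^\dagger}\mean{e^{iq}},
\end{align}
so $(R,e^{iq})_\lambda=0$. The functional $O\mapsto(R,O)_\lambda$ on the light is represented by a trace-class operator, and we have shown that the characteristic function of this operator vanishes. Hence $R$ is orthogonal to every bounded operator on the light and the independent ancilla. By spectral truncation it is also orthogonal to $z$. Therefore
\begin{equation}
\|Z-z\|_\lambda^2=\|R\|_\lambda^2+\|A-z\|_\lambda^2\ge\|R\|_\lambda^2 .
\end{equation}

We evaluate $\|R\|_\lambda^2$ from Eq.~(\ref{eq:error}), using
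\begin{align}
\|fp+hx\|_\lambda^2&=\tfrac12(|f|^2+|h|^2)-\lambda\im(f^*h)\notag\\
&=\tfrac12(1-\lambda^2)|f|^2+\tfrac12|h-i\lambda f|^2 .
\end{align}
The same calculation for the thermal state gives $\|L\|_\lambda^2\ge\nbar_0(|u(T)|^2+|u'(T)|^2)$. Every measurement thus obeys
\begin{equation}
2n+1\ge\min_{a}\big[J(\lambda,a)+\nbar_0(|u(T)|^2+|u'(T)|^2)\big],
\label{eq:penalty}
\end{equation}
where
\begin{equation}
J(\lambda,a)=DB+\frac{1-\eta}{2}\,\ell+\lambda+\frac{1-\lambda^2}{2}\,s .
\end{equation}

Now let $\nbar_0\to\infty$. If the right side of Eq.~(\ref{eq:penalty}) stays bounded, the term in $s$ keeps the minimizing $a_j$ bounded, and a subsequence converges to a closed path. A guaranteed occupation therefore satisfies $2n+1\ge\inf_{\mathrm{closed}}J(\lambda,a)$. This extends to $\lambda=1$, since $J(\lambda,a)\ge J(1,a)-(1-\lambda)$.

The function $J$ is continuous, concave in $\lambda$ on the compact interval $[0,1]$, and convex in $a$ on the affine set of closed paths. Under these conditions the minimax theorem~\cite{Sion1958} allows $\max_\lambda$ and $\inf_a$ to be exchanged. Finally,
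\begin{equation}
\max_{0\le\lambda\le1}\Big[\lambda+\frac{1-\lambda^2}{2}\,s\Big]=G(s),
\label{eq:Gdual}
\end{equation}
with the maximum at $\lambda=\min(1,1/s)$. This gives Eq.~(\ref{eq:master}).

\subsection*{Extremality of the two-pulse path}

For $0<\theta\le\pi/2$ let $\gamma=\cos\theta/(1-\theta\cot\theta)\ge0$. We show that for every closed path both $\tfrac12\sum_j|a_j|$ and $\sum_j|u_j||a_j|$ are at least
\begin{equation}
\frac{1}{\sin\theta}+\gamma\,[\,b(\theta)-B\,].
\label{eq:tangent}
\end{equation}
When $b(\theta)=\min(B,\pi/4)$, either $b(\theta)=B$ or $\gamma=0$, so Eqs.~(\ref{eq:ineq}) follow.

\subsubsection*{First inequality}

We use a multiplier like the primer vector of impulsive orbit transfers~\cite{Lawden1963}. With $\sigma=\theta-\tau$, let $\psi=e^{-i\sigma}$ for $\tau\ge\theta$, and
\begin{equation}
\psi=e^{-i\sigma}-\frac{2\gamma}{\sin\theta}(\sin\sigma-\sigma\cos\sigma)
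\end{equation}
for $0\le\tau\le\theta$. This function is twice continuously differentiable and satisfies $\psi''+\psi=-4\gamma u_\theta$.

For $\theta<\pi/2$ and $0\le\sigma\le\theta$, we have $\im\psi=-\sin\sigma$ and
\begin{equation}
\re\psi=\cos\sigma\,\Big[1-2\,\frac{\tan\sigma-\sigma}{\tan\theta-\theta}\Big].
\end{equation}
The bracket lies in $[-1,1]$, so $|\psi|\le1$ for all $\tau\ge0$. For $\theta=\pi/2$ this is immediate, since $\gamma=0$. Moreover, $\psi(0)=-e^{i\theta}$ and $\psi(\theta)=1$ are the phases of the two impulses of $u_\theta$, each of which has modulus $1/\sin\theta$.

The difference $u-u_\theta$ has zero initial data and vanishes for large $\tau$. Two integrations by parts therefore give
\begin{align}
\sum_j|a_j|&\ge\re\sum_j\psi^*(\tau_j)\,a_j\notag\\
&=\frac{2}{\sin\theta}-4\gamma\int\!\dd\tau\,u_\theta\re(u-u_\theta)\notag\\
&\ge\frac{2}{\sin\theta}+2\gamma\,[\,b(\theta)-B\,].
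\end{align}
The last step uses $2u_\theta\re u\le u_\theta^2+|u|^2$.

\subsubsection*{Second inequality}

This functional is not convex, so we construct a function of the state of the path whose decrease is controlled by the cost. Up to the first zero of $u$, write $u'/u=-y+im$ with $y$ and $m$ real. Initially $y=0$ and $m=|u|=1$. Between pulses,
\begin{equation}
y'=1+y^2-m^2,\qquad (|u|^2)'=-2y|u|^2,
\end{equation}
and $m|u|^2$ is constant. At a pulse, $u$ is unchanged and the point $(y,m)$ moves a distance $|a_j|/|u_j|$.

For $y\ge0$ let
\begin{equation}
\beta(y)=b(\arccot y)=\tfrac12[(1+y^2)\arccot y-y].
\end{equation}
With subscripts for derivatives, $\beta_y=y\arccot y-1<0$ and $\beta_{yy}=\arccot y-y/(1+y^2)>0$. Substitution shows that
\begin{equation}
1-2y\beta+(1+y^2)\beta_y=0 .
\label{eq:beta}
\end{equation}
Put $y_*=\cot\theta\ge0$, so that $\gamma\beta_y(y_*)=-\cos\theta$, and define
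\begin{equation}
\Phi(y)=\begin{cases}\gamma\beta(y),&y\ge y_*,\\
\gamma b(\theta)+(y_*-y)\cos\theta,&y\le y_*.\end{cases}
\end{equation}
This function is continuously differentiable, with $\Phi\ge0$ and $-\cos\theta\le\Phi_y\le0$.

Now consider
\begin{equation}
W=|u|^2\,[\,\Phi(y)+m\sin\theta\,].
\end{equation}
The gradient of the bracket in the $(y,m)$ plane has length at most one. A pulse therefore lowers $W$ by at most $|u_j||a_j|$. Between pulses,
\begin{equation}
W'+\gamma|u|^2=|u|^2\,[\,H(y)-m^2\Phi_y\,],
\end{equation}
where $H=\gamma-2y\Phi+(1+y^2)\Phi_y$. For $y\ge y_*$, Eq.~(\ref{eq:beta}) gives $H=0$. For $y<y_*$ we have $H_y=-2\Phi\le0$, so $H\ge H(y_*)=0$. Hence $W'\ge-\gamma|u|^2$.

A closed path has a first zero, and $W$ tends to zero there because $|W|\le\Phi(0)|u|^2+|u||u'|$. Adding up the changes of $W$ until that point,
\begin{equation}
\sum_j|u_j||a_j|+\gamma B\ \ge\ W(0^-)=\gamma b(\theta)+\frac{1}{\sin\theta},
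\end{equation}
which is the bound (\ref{eq:tangent}).

\subsection*{Pulse-by-pulse homodyne detection}

It suffices to prove Eq.~(\ref{eq:separate}) for $\eta=1$ and $D=0$. Giving the observer the thermal force and a homodyne record of the lost light can only reduce the conditional covariance. Heterodyne detection of a pulse is equivalent to homodyne detection of two simultaneous pulses that share its strength. The covariance depends on the outcomes only through the settings used, so the argument also applies to each run of an adaptive protocol.

Measuring $P_L^{\out}\sin\phi+X_L\cos\phi$ acts on the oscillator through an operator proportional to
\begin{equation}
\exp\!\big[-\tfrac12\chi^2(\sin^2\phi+i\sin\phi\cos\phi)\XM^2+c\,\XM\big],
\end{equation}
where only $c$ depends on the outcome. Its effect on $\Sigma=2V$ is therefore a flow in the accumulated strength $\sigma$, which increases by $\chi^2$ during the pulse. The flow combines a phase measurement at rate $\sin^2\phi$ with a shear at rate $\sin\phi\cos\phi$. Per unit rate, their contributions to $\dd(\Sigma_{11},\Sigma_{12},\Sigma_{22})/\dd\sigma$ are
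\begin{gather}
(-\Sigma_{11}^2,\ -\Sigma_{11}\Sigma_{12},\ 1-\Sigma_{12}^2),\notag\\
(0,\ -\Sigma_{11},\ -2\Sigma_{12}),
\end{gather}
respectively. Thus $\Delta=\det\Sigma$ obeys $\dd\Delta/\dd\sigma=-\sin^2\phi\,\Sigma_{11}(\Delta-1)$ and stays above one.

The ratio $\zeta=\tr\Sigma/(\Delta-1)$ is unchanged by free rotation. During a pulse,
\begin{equation}
\frac{\dd\zeta}{\dd\sigma}=\sin\phi\,\frac{(\Delta+1)\sin\phi-2\Sigma_{12}\cos\phi}{\Delta-1}\le\sqrt{1+\zeta^2},
\end{equation}
by the Cauchy--Schwarz inequality and $4\Sigma_{12}^2\le(\tr\Sigma)^2-4\Delta$. So $\sinh^{-1}\zeta$ grows by at most $S$. Initially it equals $\ln(1+1/\nbar_0)$. At the end it is at least $\ln(1+1/\neff)$, because $\tr\Sigma\ge2\sqrt\Delta$ and $\sqrt\Delta=2\neff+1$. This proves Eq.~(\ref{eq:separate}).

\subsection*{Optical loss at finite photon number}

Take any closed path and any $\rho>0$. Apply Eq.~(\ref{eq:separate}), with $\nbar_0\to\infty$, to an auxiliary experiment that has no loss or thermal noise, uses phase detection, and has strengths $\rho\chi_j^2$. Evaluating the error of the estimate built from this path gives
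\begin{equation}
\frac{\rho\,\ell}{2}+\frac{\eta\,s}{2\rho}\ \ge\ \coth\frac{\rho S}{2},
\label{eq:coth}
\end{equation}
where $\ell$ and $s$ refer to the original experiment. For $0<\mu\le1$ choose $\rho=\sqrt{\eta(1-\eta)}/\mu$. Equation~(\ref{eq:Gdual}) with $\lambda=\sqrt{1-\mu^2}$ gives
\begin{multline}
\frac{1-\eta}{2}\,\ell+G(s)\ge\sqrt{1-\mu^2}\\
+\mu\sqrt{\frac{1-\eta}{\eta}}\Big(\frac{\rho\,\ell}{2}+\frac{\eta\,s}{2\rho}\Big).
\label{eq:mu}
\end{multline}
Together with Eqs.~(\ref{eq:master}) and (\ref{eq:coth}), this is the lower bound in Eq.~(\ref{eq:C}).

To approach it, place $2K$ pulses with $\chi^2=S/(2K)$ at $\tau=0,\pi/2,\pi,\dots$. Write $u=c_1\cos\tau+c_2\sin\tau$ between pulses. The pulses change $c_2$ and $c_1$ alternately. Let the $k$th pair take $(c_1,c_2)$ from $r_{k-1}(1,i)$ to $r_k(1,i)$, where $r_k=r(kS/K)$ and
\begin{equation}
r(\sigma)=\frac{\sinh[\rho(S-\sigma)/2]}{\sinh(\rho S/2)} .
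\end{equation}
This path is closed. Both pulses of the $k$th pair have $|a_j|=r_{k-1}-r_k$, and their values of $|u_j|$ are $r_{k-1}$ and $r_k$. As $K\to\infty$,
\begin{equation}
\ell\to\int_0^S\!\dd\sigma\,r^2,\qquad
\eta s\to4\int_0^S\!\dd\sigma\,\Big(\frac{\dd r}{\dd\sigma}\Big)^2 .
\end{equation}
An integration by parts shows that these limits give equality in Eq.~(\ref{eq:coth}). For $\eta=\rho=1$ and phase detection, this is the train that approaches $n=1/(e^S-1)$.

Equality holds in Eq.~(\ref{eq:mu}) if $\sqrt{1-\mu^2}=1/s$. At $\mu=1$ the left side of this condition is the smaller. As $\mu\to0$ it is the larger, because $\rho$ and $s$ diverge. By continuity some $\mu$ satisfies the condition, which completes the proof of Eq.~(\ref{eq:C}).

\subsection*{Finite initial occupation}

Let $\nbar_0\ge\max(1/\eta,\pi D/2)$. Apply the interferometric protocol, with $\theta=\pi/2$ and $\chi^2=1/(\eta\nbar_0)$, to an arbitrary state. By Eq.~(\ref{eq:resid}) the result is a centered Gaussian state with uncorrelated quadratures, whose variances are
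\begin{align}
V_X&=\frac{\nbar_0}{2}+\frac{1}{8\nbar_0},\notag\\
V_P&=V_X+\frac{1-\eta}{2\eta\nbar_0}+\frac{\pi D}{4}\ \le\ \nbar_0+\frac12 .
\end{align}
A random Gaussian displacement turns it into the thermal state of occupation $\nbar_0$. Any protocol designed for that state can follow. The combined protocol reaches the same occupation from every initial state, at an extra strength $2/(\eta\nbar_0)$. That occupation is therefore at least $\nmin(S+2/(\eta\nbar_0),\eta,D)$.

\end{document}
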